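\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

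\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Families of Fano threefolds]{Semiorthogonal decompositions for families of Fano threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's semiorthogonal decompositions for smooth families of rational Fano threefolds of fourteen types, including all assertions about Brauer classes. The main point is that the most complicated component can be recovered from its orthogonality to the others.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Over an algebraically closed field, the derived categories of many rational Fano threefolds are glued from exceptional objects and derived categories of curves. In a family these pieces can be permuted by monodromy and twisted by Brauer classes, and it is not clear in advance that they fit together at all. Kuznetsov~\cite{K22} settled this question for the fourteen types of rational fibers that occur in families of relative Picard rank one:
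\begin{itemize}
\item in geometric Picard rank one, $\PP^3$, the quadric $\sQ^3$, the del Pezzo threefolds $\sY_4$, $\sY_5$ of degree $4$, $5$, and the prime Fano threefolds $\sX_g$ of genus $g=7,9,10,12$;
\item in higher rank, $\sX_{1,1,1}=(\PP^1)^3$, the flag variety $\sX_{2,2}\subset(\PP^2)^2$, the intersection $\sX_{2,2,2}\subset(\PP^2)^3$ of divisors of degrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, the blowup $\sX_{4,4}\subset(\PP^4)^2$ of $\sQ^3$ along a rational normal quartic, the intersection $\sX_{3,3}\subset(\PP^3)^2$ of three divisors of degree $(1,1)$, and the divisor $\sX_{1,1,1,1}\subset(\PP^1)^4$ of degree $(1,1,1,1)$.
\end{itemize}
Our aim is a simpler proof of his four main theorems \cite[Theorems 1.1, 1.3, 1.5, 1.7]{K22}, which we now state. In all of them $p\colon X\to S$ is a smooth projective morphism whose geometric fibers have a fixed type, $\bD(-)$ is the bounded derived category of (twisted) coherent sheaves, and the decompositions are semiorthogonal and linear over the base.

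\begin{theorem}\label{thm:base}
For the types $\PP^3$, $\sQ^3$, $\sY_5$, $\sX_{12}$ we have
\[
\bD(X)=\langle \bD(S),\bD(S,\beta_1),\bD(S,\beta_2),\bD(S,\beta_3)\rangle,\qquad \beta_i\in\Br(S).
\]
\begin{enumerate}
\item For $\sY_5$ all $\beta_i$ are trivial.
\item For $\sQ^3$ and $\sX_{12}$ we have $\beta_1=\beta_2=\beta_3^2=1$. If $p$ has a section, $\beta_3$ is the class of a conic bundle.
\item For $\PP^3$ we have $\beta_i=\beta^i$ with $\beta^4=1$. If $p$ has a section, $\beta=1$.
\end{enumerate}
\end{theorem}

Let $\mathrm{F}_d(X/S)$ be the relative Hilbert scheme of curves with Hilbert polynomial $dt+1$ with respect to the ample generator of the Picard group of the fibers.

\begin{theorem}\label{thm:curve}
For the types $\sY_4$, $\sX_{10}$, $\sX_9$, $\sX_7$ we have
\[
\bD(X)=\langle \bD(S),\bD(S,\beta_1),\bD(\Gamma,\beta_\Gamma)\rangle,
\]
where $\Gamma\to S$ is a smooth projective curve and the invariants are as follows.
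\[
\begin{array}{c|cccc}
 &\sY_4&\sX_{10}&\sX_9&\sX_7\\\hline
\text{genus of }\Gamma&2&2&3&7\\
\beta_1\text{ is killed by}&2&1&1&1\\
\beta_\Gamma\text{ is killed by}&4&3&2&1\\
d&1&2&3&-
\end{array}
\]
In the first three cases, if both $X\to S$ and $\mathrm{F}_d(X/S)\to S$ have sections, then $\beta_1=1$ and $\beta_\Gamma=1$.
\end{theorem}

In the remaining two theorems $S'\to S$ is a finite \'etale covering whose degree is the Picard rank of the geometric fibers.

\begin{theorem}\label{thm:cover}
For the types $\sX_{1,1,1}$, $\sX_{2,2}$, $\sX_{2,2,2}$, $\sX_{4,4}$ we have
\[
\bD(X)=\langle \bD(S),\bD(S,\beta_1),\bD(S',\beta'_0),\bD(S',\beta'_1)\rangle,
\]
where the Brauer classes satisfy the following conditions.
\[
\begin{array}{c|cccc}
 &\sX_{1,1,1}&\sX_{2,2}&\sX_{2,2,2}&\sX_{4,4}\\\hline
\beta_1\text{ is killed by}&2&1&2&1\\
\beta'_0\text{ is killed by}&2&3&1&1\\
\beta'_1\text{ is killed by}&2&3&1&2
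\end{array}
\]
If $p$ has a section, all three classes are trivial in the first two cases, and $\beta_1$, $\beta'_1$ are classes of conic bundles in the last two.
\end{theorem}

\begin{theorem}\label{thm:rest}
For the types $\sX_{3,3}$ and $\sX_{1,1,1,1}$ we have
\[
\bD(X)=\langle \bD(S),\bD(S',\beta'),\cA\rangle,
\]
and the base change $\cA_{S'}$ in the sense of~\cite{K11} decomposes further.
\begin{enumerate}
\item For $\sX_{3,3}$ we have $\beta'^4=1$ and $\cA_{S'}=\langle\bD(S',\beta'^2),\bD(\Gamma')\rangle$, where $\Gamma'\to S'$ is a smooth projective curve of genus $3$.
\item For $\sX_{1,1,1,1}$ we have $\beta'^2=1$ and $\cA_{S'}=\langle\bD(S'',\beta''),\bD(\Gamma')\rangle$, where $S''\to S'$ is finite \'etale of degree $3$, $\beta''^2=1$, and $\Gamma'\to S'$ is a smooth projective curve of genus $1$.
\end{enumerate}
\end{theorem}

The proof in~\cite{K22} characterizes the bundles generating each component by stability, Chern classes and vanishing conditions. This takes a uniqueness argument for each kind of bundle, mostly based on an explicit resolution. We avoid most of that work by the following observation (Corollary~\ref{cor:missing}). Suppose all components but one are defined over $S$. Then membership in the last component is an open condition. If on the fibers this component is the derived category of a point or of a curve of genus at least $2$, its points are its simple objects (with $\chi(G,G)=0$ in the case of a curve). Hence the corresponding open part of the moduli space of simple bundles is the variety we need.

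This argument produces the four curves of Theorem~\ref{thm:curve}, the spinor bundle, the rank $2$ bundle on $\sX_{12}$, and the new bundles on $\sX_{2,2,2}$ and $\sX_{4,4}$. Only one uniqueness statement remains, Lemma~\ref{lem:unique}. In higher Picard rank, two intersection numbers define $S'$, and a single mutation along a rational curve (Lemma~\ref{lem:blowup}) gives the collections on $\sX_{2,2,2}$ and $\sX_{4,4}$. We need no relative Grassmannian models, Weil restrictions, or deformation invariance of nef cones, and no stability in higher Picard rank. As in~\cite{K22}, we take for granted the decompositions in Picard rank one and the blowup descriptions in higher rank, both over an algebraically closed field.

We owe several things to~\cite{K22}: the plan of combining universal bundles with a fiberwise criterion, the symmetric collections (up to mutation), the vanishing of $\Ext^2$ in Lemma~\ref{lem:unique}, and the use of ranks, self-duality and rational curves to bound Brauer classes. The normal bundle construction in genus $7$ is suggested there and goes back to Mukai~\cite{Muk}. Uniqueness of Mukai bundles is known \cite{KPS,BKM}; our proof of their stability follows Lazarsfeld's argument~\cite{Laz}. For descent of exceptional objects see \cite{AB,BDM,AE}, and for families of homogeneous varieties see \cite{Ber,AS}. Recognizing the points of a variety in its derived category is an idea of Bondal and Orlov~\cite{BO01}. The closest relative of Corollary~\ref{cor:missing} is the work of Cheng and Olander~\cite{CO}, who describe the residual component of a quadric bundle by an open substack of a moduli stack of sheaves.

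The general tools are collected in \S\ref{sec:tools}. We prove Theorems~\ref{thm:base} and~\ref{thm:curve} in \S\ref{sec:one}, and Theorems~\ref{thm:cover} and~\ref{thm:rest} in \S\ref{sec:higher}.

\medskip
\noindent\textbf{Conventions.}
The base $S$ is a connected scheme of finite type over a field of characteristic zero. We make no assumption on the relative Picard rank, so $S'$ may be disconnected; we then argue on each of its components. Linearity over $S$ means stability under tensoring with perfect complexes from $S$. Functors between derived categories are derived.

\section{Twisted sheaves and moduli spaces}\label{sec:tools}

In this section $p\colon X\to S$ is any smooth projective family of Fano varieties.

\subsection{Linear semiorthogonal decompositions}

A \emph{kernel} consists of a smooth projective $S$-scheme $Y$, a class $\alpha\in\Br(Y)$, and a perfect complex $\cE$ on $X\times_SY$ twisted by the pullback of $\alpha$. We call $\alpha$ the \emph{twist} of $\cE$. A kernel defines an $S$-linear functor $\Phi_\cE\colon\bD(Y,\alpha^{-1})\to\bD(X)$. A sequence of kernels is \emph{semiorthogonal} if its functors are fully faithful with semiorthogonal images, and \emph{full} if in addition these images generate $\bD(X)$. The next lemma is standard, cf.~\cite[Proposition~2.44]{K06}.

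\begin{lemma}\label{lem:fiberwise}
A sequence of kernels that is semiorthogonal, or full, on every geometric fiber has the same property over $S$, and its components are admissible. Two neighbours in such a sequence can be interchanged by keeping either one and replacing the other by a kernel with the same $Y$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\Phi_1,\dots,\Phi_m$ be the functors. Both adjoints of $\Phi_i$ are given by $\cE_i^\vee$ tensored with a shifted relative canonical bundle. Write $\Phi_i^!$ for the right adjoint and put $\mathbf{L}_i=\Cone(\Phi_i\Phi_i^!\to\mathrm{id})$. Full faithfulness, semiorthogonality and generation amount to the vanishing of
\[
\Cone(\mathrm{id}\to\Phi_i^!\Phi_i),\qquad \Phi_j^!\Phi_i\quad(j>i),\qquad \mathbf{L}_1\circ\dots\circ\mathbf{L}_m .
\]
These are integral functors given by perfect complexes whose formation commutes with base change. If such a functor vanishes on each geometric fiber, then applying it to skyscraper sheaves shows that the complex restricts to zero at each geometric point. So the complex is zero by Nakayama's lemma.

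The interchange is a left or right mutation. The mutated functor, for instance $\mathbf{L}_i\Phi_{i+1}$, is again given by a perfect complex with the same twist.
\end{proof}

Thus the order of the components in our theorems is immaterial. On a geometric fiber we will also \emph{rotate} a decomposition: by Serre duality, $\langle\cA,\cB\rangle$ yields $\langle\cB\otimes\omega,\cA\rangle$ and $\langle\cB,\cA\otimes\omega^{-1}\rangle$.

\subsection{Brauer classes}

\begin{lemma}\label{lem:twist}
Let $(Y,\alpha,\cE)$ be a kernel.
\begin{enumerate}
\item If $\chi(\cE_y)=n$ for all geometric points $y$ of $Y$, then $\alpha^n=1$.
\item If $\cE$ is a bundle of rank $r$, and $\det\cE$ agrees on each fiber over $Y$ with a line bundle $\cL$ of twist $\gamma\in\Br(Y)$, then $\alpha^r=\gamma$.
\item Let $p$ have a section. If $\cE$ is a line bundle, then $\alpha=1$. If $\cE$ is a bundle of rank $2$, then $\alpha$ is the class of a conic bundle over $Y$.
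\end{enumerate}
\end{lemma}

\begin{proof}
A twisted line bundle on $Y$ exists only for the trivial class. The pushforward of $\cE$ to $Y$ is a perfect complex of rank $n$, so its determinant is an $\alpha^n$-twisted line bundle. This proves (a). For (b), apply (a) to $\det\cE\otimes\cL^{-1}$, using $\chi(\cO)=1$. For (c), restrict $\cE$ to the section, and in rank $2$ take the projectivization.
\end{proof}

\subsection{Moduli of simple bundles}

We use the following general facts. Simple vector bundles on the fibers of $p$ form an algebraic space $\Spl$, locally of finite type over $S$ \cite[Theorem~7.4]{AK}. Their stack is a $\mathbb{G}_{\mathrm m}$-gerbe over $\Spl$ \cite[\S4.3]{Lie}, so there is a twisted universal bundle $\cG$. If $\Ext^2(G,G)=0$, then $\Spl\to S$ is smooth at $[G]$ of relative dimension $\dim\Ext^1(G,G)$. The bundles that are stable with respect to $-K_{X/S}$ form an open subspace, which is a disjoint union of quasiprojective $S$-schemes indexed by Hilbert polynomials \cite[Theorem~1.21]{Sim}. Over any scheme of finite type in $\Spl$ the twist of $\cG$ lies in the Brauer group, because the pushforward of $\cG(-nK_{X/S})$ is a nonzero twisted vector bundle for $n\gg0$.

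The line bundles form the Picard scheme $\Pic_{X/S}\subset\Spl$. It is \'etale over $S$ by Kodaira vanishing, and its part with a given Hilbert polynomial is proper, hence finite, over $S$ \cite[\S\S9.4--9.6]{Kl}.

Consider data $(C_s,\cG_s)$, one for each geometric point $s$ of $S$, where $\cG_s$ is a vector bundle on $X_s\times C_s$ and $\Phi_{\cG_s}$ is fully faithful. Assume that one of the following holds:
\begin{itemize}
\item[(P)] every $C_s$ is a point;
\item[(C)] every $C_s$ is a smooth connected projective curve of genus $g\ge2$, and the bundles $\cG_{s,y}$, $y\in C_s$, are stable.
\end{itemize}

\begin{proposition}\label{prop:open}
Let $Y\subset\Spl$ be an open subspace whose points over each $s$ are exactly the bundles $\cG_{s,y}$. Then $Y\to S$ is smooth and projective with fibers $C_s$, and $Y=S$ in case \textup{(P)}. The universal bundle is a kernel which restricts to $\cG_s$, up to a line bundle from $C_s$.
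\end{proposition}

\begin{proof}
We have $\Ext^\bullet(\cG_{s,y},\cG_{s,y'})=\Ext^\bullet(\cO_y,\cO_{y'})$. Hence $Y\to S$ is smooth of relative dimension $\dim C_s$, and the classifying morphism $C_s\to Y_s$ is bijective. In case (P) the morphism $Y\to S$ is \'etale and bijective on geometric points, so it is an isomorphism.

In case (C) the space $Y$ is a disjoint union of quasiprojective $S$-schemes, and $C_s\to Y_s$ is a bijective morphism of smooth curves in characteristic zero, hence an isomorphism. The images of the quasiprojective pieces in $S$ are open by flatness and disjoint by connectedness of the fibers. So there is only one piece. A separated faithfully flat morphism of finite type with proper geometrically connected fibers is proper \cite[15.7.10]{EGA}, and $\omega_{Y/S}$ is relatively ample. The last assertion is the universal property.
\end{proof}

\begin{corollary}\label{cor:missing}
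Let $\cE_1,\dots,\cE_m$ be kernels given by twisted vector bundles, with all $Y_i$ finite over $S$. Suppose that on each geometric fiber this sequence becomes full after inserting $\cG_s$ in a fixed position, where the data $(C_s,\cG_s)$ satisfy \textup{(P)} or \textup{(C)}. Then these data come from a kernel $(Y,\alpha,\cG)$ as in Proposition~\textup{\ref{prop:open}}, and inserting it gives a full sequence over $S$.
\end{corollary}

\begin{proof}
A bundle $G$ on $X_s$ lies in the inserted component exactly when it is orthogonal, on the appropriate sides, to the finitely many bundles that the $\cE_i$ define on $X_s$. By semicontinuity this is an open condition on $\Spl$. In case (C) add the open condition $\chi(G,G)=0$. Let $Y$ be the resulting subspace. It contains all $\cG_{s,y}$.

Conversely, a point of $Y$ over $s$ has the form $G=\Phi_{\cG_s}(F)$ with $\dim\Hom(F,F)=1$. Since $\dim C_s\le1$, the object $F$ is a shift of a simple sheaf. In case (C), Riemann--Roch gives
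\[
0=\chi(F,F)=(1-g)\rk(F)^2,
\]
so this sheaf is torsion. In both cases, therefore, $F=\cO_y[k]$ for some $y\in C_s$. Here $k=0$, because $G$ and $\cG_{s,y}$ are both sheaves. Now apply Proposition~\ref{prop:open} and Lemma~\ref{lem:fiberwise}.
\end{proof}

Finally, let $\iota$ be the Fano index of the fibers. Their Picard groups are torsion free, so the equation $\iota H=-K_{X/S}$ defines an open subscheme of $\Pic_{X/S}$ which maps isomorphically to $S$. We write $\cO(H)$ for the corresponding twisted line bundle on $X$ and $\alpha_H$ for its twist. Then
\begin{equation}\label{eq:index}
\alpha_H^\iota=1.
\end{equation}

\section{Fano threefolds of geometric Picard rank one}\label{sec:one}

In this section we recall the decompositions of the fibers, extend their tautological bundles over $S$, and obtain the remaining component from Corollary~\ref{cor:missing}.

\subsection{Geometric fibers}

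Here $X$ is a threefold over an algebraically closed field. For the types $\sY_5$, $\sX_{12}$, $\sX_{10}$, $\sX_9$, $\sX_7$ let $\cU$ be the restriction of the tautological subbundle under the standard embedding of $X$ into
\[
\Gr(2,5),\quad \Gr(3,7),\quad \Gr(2,7),\quad \mathrm{LGr}(3,6),\quad \mathrm{OGr}_+(5,10),
\]
respectively; see \cite[\S2]{K09} and \cite[Theorems 1.1, 1.2]{BKM}. In the first four cases $c_1(\cU^\vee)=H$, and $\cU^\vee$ is globally generated without higher cohomology. Its rank $r$ and its number $n$ of sections are
\[
(r,n)=(2,5),\ (3,7),\ (2,7),\ (3,6).
\]
In the last case $X$ is a transverse linear section of $\mathrm{OGr}_+(5,10)\subset\PP^{15}$.

\begin{theorem}\label{thm:fibers}
The category $\bD(X)$ has the following semiorthogonal decompositions.
\[
\begin{array}{lll}
\PP^3&\langle\cO,\cO(H),\cO(2H),\cO(3H)\rangle&\text{\cite{Bei}}\\
\sQ^3&\langle\cO(-H),\cO,\cS^\vee,\cO(H)\rangle&\text{\cite[\S4]{Kap}}\\
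\sY_5&\langle\cO,\cU^\vee,\cO(H),\cU^\vee(H)\rangle&\text{\cite{O91}, \cite[\S6.1]{K06}}\\
\sX_{12}&\langle\cU,\cO,\cU^\vee,\cE\rangle&\text{\cite{K96}, \cite[Theorem~4.1]{K09}}\\
\sY_4&\langle\Phi_\cG(\bD(C)),\cO,\cO(H)\rangle&\text{\cite[\S2]{BO95}}\\
\sX_{10},\sX_9,\sX_7&\langle\Phi_\cG(\bD(C)),\cO,\cU^\vee\rangle&\text{\cite[\S\S6.2--6.4, 7, 8]{K06}}
\end{array}
\]
The dual spinor bundle $\cS^\vee$ and the bundle $\cE$ have rank $2$ and $c_1=H$. For $\sY_4$, $\sX_{10}$, $\sX_9$, $\sX_7$ the smooth projective curve $C$ has genus $2,2,3,7$, and $\cG$ is a vector bundle on $X\times C$ of rank $2,3,2,2$. The functor $\Phi_\cG$ is fully faithful and $c_1(\cG_y)=-H$. For $\sX_7$ we have $\chi(\cG_y^\vee)=5$.
\end{theorem}

We have twisted, rotated and mutated some of the published decompositions. The bundles $\cG$ on $\sX_{10}$, $\sX_9$, $\sX_7$ are described in detail in \cite[\S B.5]{KPS}, \cite[\S9.1]{KP19} and \cite[\S3]{K05}.

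We normalize slopes by $\mu(\cO(H))=1$. For bundles with $c_1=\pm H$, slope stability and Gieseker stability agree. The bundles $\cG_y$ are stable. Indeed, a destabilizing subsheaf of rank $k$ would have $c_1\ge0$ and give a section of $\wedge^k\cG_y$. But $H^\bullet(\cG_y)=0$ by semiorthogonality, and in the rank $3$ case $H^0(\wedge^2\cG_y)=H^0(\cG_y^\vee\otimes\omega_X)=H^3(\cG_y)^\vee$.

\begin{lemma}\label{lem:unique}
For the types $\sY_5$, $\sX_{12}$, $\sX_{10}$, $\sX_9$, the bundle $\cU^\vee$ is the only stable vector bundle $G$ with
\[
\rk G=r,\qquad c_1(G)=H,\qquad \chi(G)=n,\qquad H^\bullet(G^\vee)=0.
\]
\end{lemma}

\begin{proof}
First, any globally generated bundle $F$ with $c_1(F)=H$ and $H^0(F^\vee)=0$ is stable. Let $Q$ be a torsion free quotient of rank $0<k<\rk F$. Then $k$ general sections give an injection $\cO^{\oplus k}\to Q$, which degenerates along an effective divisor of class $c_1(Q)$. If this divisor were empty, then $Q^{\vee\vee}\cong\cO^{\oplus k}$, contradicting $H^0(F^\vee)=0$. So $\mu(Q)\ge1/k>\mu(F)$.

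Consider the evaluation sequence
\[
0\to\cK\to\cO^{\oplus n}\to\cU^\vee\to0 .
\]
We have $H^0(\cK)=0$ by construction and $H^\bullet(\cU)=0$ by Theorem~\ref{thm:fibers}. Hence $\cK^\vee$ and $\cU^\vee$ are stable, and $\cU^\vee$ has the listed properties.

Let $G$ be another such bundle. Since $\mu(\cK)\ge-1/3>-1/2\ge\mu(G\otimes\omega_X)$, Serre duality gives $\Ext^3(G,\cK)=0$. Together with $\Ext^2(G,\cO)=0$ this implies $\Ext^2(G,\cU^\vee)=0$. As the Picard rank is one, Riemann--Roch shows that $\rk G$, $c_1(G)$, $\chi(G)$ and $\chi(G^\vee)$ determine $\mathrm{ch}(G)$ numerically. Thus $\chi(G,\cU^\vee)=\chi(\cU^\vee,\cU^\vee)=1$, and there is a nonzero map $G\to\cU^\vee$. It is an isomorphism by stability.
\end{proof}

\subsection{Tautological bundles in families}

We return to a family $p\colon X\to S$.

\begin{proposition}\label{prop:taut}
The class $\alpha_H$ is trivial for all types of Picard rank one other than $\PP^3$ and $\sY_4$. For $\sY_5$, $\sX_{12}$, $\sX_{10}$, $\sX_9$, $\sX_7$ there is an untwisted vector bundle on $X$ that restricts to $\cU^\vee$ on each geometric fiber.
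\end{proposition}

\begin{proof}
The pair $(\iota,\chi(\cO(H)))$ is $(3,5)$ for $\sQ^3$ and $(2,7)$ for $\sY_5$, while $\iota=1$ for $\sX_g$. So the first claim follows from~\eqref{eq:index} and Lemma~\ref{lem:twist}(a).

The conditions of Lemma~\ref{lem:unique} are open. For the first four types, Proposition~\ref{prop:open} therefore gives a bundle $\cU^\vee$ on $X$ with some twist $\alpha\in\Br(S)$. By Lemma~\ref{lem:twist} we have $\alpha^r=\alpha^n=1$, so $\alpha=1$ except possibly for $\sX_9$. In that case the bundle $\cK=\ker(p^*p_*\cU^\vee\to\cU^\vee)$ has twist $\alpha$, and the symplectic form identifies it with $\cU$ on each fiber. So $\cK\otimes\cU^\vee$ has twist $\alpha^2$ and Euler characteristic $1$. Hence $\alpha^2=\alpha^3=1$, and again $\alpha=1$.

For $\sX_7$ take $N^\vee(2H)$, where $N$ is the normal bundle of the relative anticanonical embedding. To identify it on a fiber, recall that on $\mathrm{OGr}_+(5,10)$ the half-spinor representation is filtered with factors $\cO(-1)$, $\wedge^2\cU^\vee(-1)$, $\wedge^4\cU^\vee(-1)$, and that the tangent bundle is $\wedge^2\cU^\vee$. So the normal bundle in $\PP^{15}$ is $\wedge^4\cU^\vee\cong\cU(2)$. It restricts to the normal bundle of a transverse linear section.
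\end{proof}

\subsection{Forms of $\PP^3$, $\sQ^3$, $\sY_5$, and $\sX_{12}$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:base}}]
For $\PP^3$ and $\sY_5$ all four bundles of Theorem~\ref{thm:fibers} are now defined on $X$, so Lemma~\ref{lem:fiberwise} applies. For $\sY_5$ they are untwisted. For $\PP^3$ we put $\beta=\alpha_H^{-1}$ and use~\eqref{eq:index} and Lemma~\ref{lem:twist}(c).

For $\sQ^3$ and $\sX_{12}$ three of the bundles are defined on $X$ and are untwisted. Corollary~\ref{cor:missing} supplies the fourth as a twisted bundle of rank $2$ with $c_1=H$ on the fibers. The claims about $\beta_3$ follow from Lemma~\ref{lem:twist}(b),(c).
\end{proof}

\subsection{Forms of $\sY_4$, $\sX_{10}$, $\sX_9$, and $\sX_7$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:curve}}]
The two exceptional bundles of Theorem~\ref{thm:fibers} are defined on $X$. They are untwisted, except for $\cO(H)$ on $\sY_4$. There $\beta_1=\alpha_H^{-1}$ is killed by $2$, and it is trivial if $p$ has a section. Corollary~\ref{cor:missing} gives the curve $\Gamma$, a kernel $\cG$ with some twist $\beta_\Gamma^{-1}$, and the decomposition.

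By Lemma~\ref{lem:twist}(b), the class $\beta_\Gamma^{\rk\cG}$ is the pullback of $\alpha_H$. So $\beta_\Gamma$ is killed by $4,3,2,2$ in the four cases. For $\sX_7$ it is also killed by $\chi(\cG_y^\vee)=5$, so it is trivial.

A section of $\mathrm{F}_d(X/S)$ is an $S$-flat subscheme $Z\subset X$, and $\cO_Z$ is perfect because $p$ is smooth. By Riemann--Roch, $\chi(\cG_y\otimes\cO_{Z_s})=\rk\cG-d$, which equals $1,1,-1$ for $\sY_4$, $\sX_{10}$, $\sX_9$. Lemma~\ref{lem:twist}(a), applied to $\cG\otimes\cO_Z$, gives $\beta_\Gamma=1$.
\end{proof}

\section{Fano threefolds of higher geometric Picard rank}\label{sec:higher}

We first recall the geometry of a geometric fiber \cite[Lemmas 2.2--2.4]{KP21}. It lies in a product of $\rho$ projective spaces, and the hyperplane classes $h_1,\dots,h_\rho$ of the factors are a basis of its Picard group. The class $H=\sum h_i$ is very ample. The index is $2$ for $\sX_{1,1,1}$ and $\sX_{2,2}$, and $1$ otherwise. In the cases of index $1$, the projection $\pi$ that forgets any one factor is the blowup of a smooth threefold $W$ along a smooth connected curve $C$:
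\[
\begin{array}{c|cccc}
 &\sX_{2,2,2}&\sX_{4,4}&\sX_{3,3}&\sX_{1,1,1,1}\\\hline
W&\sX_{2,2}&\sQ^3&\PP^3&\sX_{1,1,1}\\
C&\text{rational}&\text{rational quartic}&\text{genus }3&\text{genus }1
\end{array}
\]
Let $q\colon E\to C$ be the exceptional divisor and $j$ its embedding. By Orlov's formula~\cite{O92}, the derived category of the blowup is
\begin{equation}\label{eq:orlov}
\langle\pi^*\bD(W),\,j_*q^*\bD(C)\rangle .
\end{equation}

\subsection{The \'etale covering}

\begin{lemma}\label{lem:cover}
There is an open and closed subscheme $S'\subset\Pic_{X/S}$, finite \'etale of degree $\rho$ over $S$, whose points over each $s$ are $h_1,\dots,h_\rho$.
\end{lemma}

\begin{proof}
The descriptions of the fibers are symmetric in the factors. So the numbers $e=h_iH^2$, $a=h_i^2H$ and $b=h_ih_kH$ for $i\ne k$ depend only on the type. We have $e>0$, and $a\ne b$ by the Hodge index theorem. For $D=\sum x_ih_i$,
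\[
DH^2=e\sum x_i,\qquad D^2H=b\Big(\sum x_i\Big)^2+(a-b)\sum x_i^2 .
\]
The locally constant conditions $DH^2=e$ and $D^2H=a$ thus say that $\sum x_i=\sum x_i^2=1$, that is, $D$ is one of the $h_i$. They define $S'$. It is a disjoint union of finite \'etale coverings of the connected scheme $S$ and has $\rho$ points in each fiber, so it is finite.
\end{proof}

Put $X'=X\times_SS'$. Let $\cO(h)$ be the universal line bundle on $X'$ and $\alpha\in\Br(S')$ its twist. Lemma~\ref{lem:twist}(a) shows that $\alpha$ is killed by $\chi(\cO(h_i))$, which has the following values.
\begin{equation}\label{eq:chi}
\begin{array}{cccccc}
\sX_{1,1,1}&\sX_{2,2}&\sX_{2,2,2}&\sX_{4,4}&\sX_{3,3}&\sX_{1,1,1,1}\\\hline
2&3&3&5&4&2
\end{array}
\end{equation}

\subsection{Symmetric exceptional collections}

In this subsection $X$ is a threefold over an algebraically closed field. We omit $\pi^*$ from the notation.

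\begin{lemma}\label{lem:blowup}
Let $X$ be the blowup of $W$ along $C\cong\PP^1$, and let $\bD(W)=\langle\cB,\cL\rangle$ with $\cL$ a line bundle. For $k\ge0$ define $\cF_k$ by the evaluation sequence
\begin{equation}\label{eq:fk}
0\to\cF_k\to\cL^{\oplus(k+1)}\to j_*q^*\big(\cL|_C\otimes\cO_{\PP^1}(k)\big)\to0 .
\end{equation}
Then $\cF_k$ is a vector bundle of rank $k+1$ with determinant $\cL^{k+1}(-E)$, and
\[
\bD(X)=\langle\cB,\cF_k,\cF_{k+1},\cL\rangle.
\]
\end{lemma}

\begin{proof}
The third term of~\eqref{eq:fk} is a line bundle on the divisor $E$, which gives the first claim. In~\eqref{eq:orlov} use the collection $\cL|_C\otimes\cO_{\PP^1}(k)$, $\cL|_C\otimes\cO_{\PP^1}(k+1)$ on $C$, and mutate both objects to the left through $\cL$. Since $H^\bullet(\cO_{\PP^1}(k))$ has dimension $k+1$ and lies in degree zero, the mutations are given by~\eqref{eq:fk}.
\end{proof}

Braces will denote a block of mutually orthogonal exceptional objects. On $\sX_{4,4}$ we write $\cS_i$ for the pullback of the spinor bundle under the $i$-th projection $\pi_i\colon X\to Q_i$.

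\begin{proposition}\label{prop:collections}
There are full exceptional collections
\[
\begin{array}{ll}
\sX_{1,1,1}&\langle\cO,\{\cO(h_i)\},\{\cO(H-h_i)\},\cO(H)\rangle,\\
\sX_{2,2}&\langle\{\cO(-h_i)\},\cO,\{\cO(h_i)\},\cO(H)\rangle,\\
\sX_{2,2,2}&\langle\{\cO(-h_i)\},\cO,\{\cO(h_i)\},\cF\rangle,\\
\sX_{4,4}&\langle\cO,\{\cS_i^\vee\},\cF,\{\cO(h_i)\}\rangle.
\end{array}
\]
Here $\cF$ is a vector bundle with $c_1(\cF)=H$. It has rank $2$ on $\sX_{2,2,2}$. On $\sX_{4,4}$ it has rank $3$ and $\chi(\cF)=8$.
\end{proposition}

\begin{proof}
Each argument below works for any numbering of the factors. Two objects in the same braces thus occur in both orders, and so are mutually orthogonal.

On $\sX_{1,1,1}$ take the exterior product of three copies of $\langle\cO,\cO(1)\rangle$. On $\sX_{2,2}$ the projective bundle formula~\cite{O92} gives
\[
\langle\cO(-h_1),\cO,\cO(h_1),\cO(h_2),\cO(h_1+h_2),\cO(2h_1+h_2)\rangle,
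\]
and rotation turns the last object into $\cO(-h_2)$.

On $\sX_{2,2,2}$ apply Lemma~\ref{lem:blowup} to the collection just found, with $\cL=\cO(h_1+h_2)$ and $k=0$. Comparing canonical classes gives $E=h_1+h_2-h_3$. So $\cF_0=\cO(h_3)$, and $\cF=\cF_1$ has rank $2$ and $c_1=H$. Rotation turns $\cL$ into $\cO(-h_3)$.

On $\sX_{4,4}$ apply Lemma~\ref{lem:blowup} to $\pi_1$ and the collection on $Q_1$ from Theorem~\ref{thm:fibers}, with $\cL=\cO(h_1)$ and $k=1$. Now $E=2h_1-h_2$. Rotation turns $\cO(-h_1)$ into $\cO(h_2)$, and we get
\begin{equation}\label{eq:x44}
\bD(X)=\langle\cO,\cS_1^\vee,\cF_1,\cF_2,\cO(h_1),\cO(h_2)\rangle .
\end{equation}
The bundle $\cF=\cF_2$ has rank $3$, $c_1=3h_1-E=H$, and $\chi=3\cdot5-7=8$. It remains to prove that $\cF_1\cong\cS_2^\vee$.

Let $\ell$ be a nontrivial fiber of $\pi_2$. Then $h_2\cdot\ell=0$ and $H\cdot\ell=1$, so $h_1\cdot\ell=1$ and $E\cdot\ell=2$. Thus $\pi_1$ embeds $\ell$ as a line. This line is not contained in the quartic $C$, and it meets $C$ in a subscheme $Z\cong\ell\cap E$ of length $2$. Restricting~\eqref{eq:fk} to $\ell$ gives
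\[
H^0(\cF_1|_\ell(-1))=\ker\big(H^0(C,\cO_{\PP^1}(1))\to H^0(Z,\cO_{\PP^1}(1)|_Z)\big)=0 .
\]
Since $c_1(\cF_1)=h_2$ has degree zero on $\ell$, the bundle $\cF_1|_\ell$ is trivial. By duality for the exceptional divisor of $\pi_2$, the bundle $\cF_1$ is then right orthogonal to the second component of~\eqref{eq:orlov} for $\pi_2$. So it lies in
\[
\pi_2^*\bD(Q_2)=\langle\cO(-h_2),\cO,\cS_2^\vee,\cO(h_2)\rangle .
\]
By~\eqref{eq:x44} the spaces $\Ext^\bullet(\cF_1,\cO)$, $\Ext^\bullet(\cO(h_2),\cF_1)$ and $\Ext^\bullet(\cO(h_1),\cF_1)$ vanish, and the last is Serre dual to $\Ext^\bullet(\cF_1,\cO(-h_2))$. Hence $\cF_1$ is a sum of shifts of $\cS_2^\vee$. Being a bundle of rank $2$, it is $\cS_2^\vee$.
\end{proof}

\subsection{Forms of $\sX_{1,1,1}$, $\sX_{2,2}$, $\sX_{2,2,2}$, and $\sX_{4,4}$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cover}}]
The blocks of line bundles in Proposition~\ref{prop:collections} come from the kernels $\cO(\pm h)$ and $\cO(H-h)$ with $Y=S'$.

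For $\sX_{1,1,1}$ and $\sX_{2,2}$, Lemma~\ref{lem:fiberwise} already gives the decomposition. All kernels are line bundles, so their twists are trivial if $p$ has a section. The bounds on the orders follow from~\eqref{eq:index} and~\eqref{eq:chi}, except for the equality $\alpha_H=1$ on $\sX_{2,2}$. In that case $\cO(3h)$ is untwisted, and the determinant of its pushforward to $X$ restricts to $\cO(3H)$ on the fibers. So $\alpha_H^3=\alpha_H^2=1$.

For $\sX_{2,2,2}$ the bundle $\cO(H-h)$ has twist $\alpha^{-1}$, and its Euler characteristic is that of $\cO(1,1)$ on $\sX_{2,2}$, namely $8$. Hence $\alpha^8=\alpha^3=1$, so $\beta'_0=\beta'_1=1$. Corollary~\ref{cor:missing} supplies $\cF$ and the decomposition. The claims about $\beta_1$ follow from Lemma~\ref{lem:twist}(b),(c).

For $\sX_{4,4}$ we have $\chi(\cO(2h_i))=14$. Hence $\alpha^{28}=\alpha^5=1$, so $\beta'_0=\alpha^{-1}=1$. Let $p'\colon X'\to S'$ be the projection. The line bundle $\cO(h)$ maps $X'$ to a $\PP^4$-bundle over $S'$. The map $\mathrm{Sym}^2p'_*\cO(h)\to p'_*\cO(2h)$ is a surjection of bundles of ranks $15$ and $14$. Its kernel defines a smooth family of quadrics over $S'$ through which $X'$ factors. The proof of Theorem~\ref{thm:base} gives a twisted dual spinor bundle on this family. Its pullback to $X'$ is a kernel for the block $\{\cS_i^\vee\}$, of rank $2$ and with $c_1=h$ on the fibers. The claims about $\beta'_1$ follow from Lemma~\ref{lem:twist}(b),(c). Finally, Corollary~\ref{cor:missing} supplies $\cF$ and the decomposition. The twist of $\cF$ is killed by $3$ and by $8$, so $\beta_1=1$.
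\end{proof}

\subsection{Forms of $\sX_{3,3}$ and $\sX_{1,1,1,1}$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rest}}]
A geometric point of $S'$ is a fiber $X_s$ with a choice $h$ of one of the classes $h_i$. Let $h'$ run over the other $h_i$, and let $\pi\colon X_s\to W$ be the projection given by $L=H-h$. Then
\[
\bD(W)=\langle\cO(-L),\cO,\{\cO(h')\},\cR\rangle,
\]
where $\cR=\cO(2L)$ for $W=\PP^3$ and $\cR=\{\cO(L-h')\}$ for $W=\sX_{1,1,1}$. The first collection is Beilinson's, and the second is a rotation of the one in Proposition~\ref{prop:collections}. Apply~\eqref{eq:orlov} and rotate $\cO(-L)$ to obtain
\begin{equation}\label{eq:last}
\bD(X_s)=\langle\cO,\{\cO(h')\},\cR,j_*q^*\bD(C),\cO(h)\rangle .
\end{equation}
As $h$ is arbitrary, the bundles $\cO(h_i)$ form a block following $\cO$. Lemma~\ref{lem:fiberwise} gives $\bD(X)=\langle\bD(S),\bD(S',\beta'),\cA\rangle$, where $\beta'=\alpha^{-1}$ and $\cA$ is the left orthogonal of the first two components. The bounds on the order of $\beta'$ are in~\eqref{eq:chi}.

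We now realize each term of~\eqref{eq:last} by a kernel for the family $X'\to S'$. Let $S''$ be the complement of the diagonal in $S'\times_SS'$, viewed over $S'$ by the first projection. It has degree $\rho-1$ and parameterizes the classes $h'$, so it gives a kernel for $\{\cO(h')\}$.

For $\sX_{3,3}$ the term $\cR$ is given by $\cO(2H-2h)$. Its twist is $\alpha^{-2}$, so its component is $\bD(S',\alpha^2)=\bD(S',\beta'^2)$, as $\alpha^4=1$. For $\sX_{1,1,1,1}$ it is given by $\cO(H-h-h')$ over $S''$, whose twist is a product of two classes killed by $2$.

For the curve, take the Hilbert scheme of lines $\ell$ in the fibers of $X'\to S'$, and let $\Gamma'$ be its open and closed part where $L\cdot\ell=0$. These lines are exactly the fibers of $q$. Their normal bundle $\cO\oplus\cO(-1)$ has $h^0=1$ and $h^1=0$, so $\Gamma'\to S'$ is a smooth projective curve. The natural map from $C$ to the corresponding fiber of $\Gamma'$ is bijective, hence an isomorphism. The structure sheaf of the universal line is flat over $\Gamma'$, hence perfect. It is an untwisted kernel which induces $j_*q^*$ on the fibers.

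By Lemma~\ref{lem:fiberwise} these kernels form a full sequence over $S'$. Move $\cO(h)$ two places to the left, keeping it unchanged. Since $S'\times_SS'=S''\sqcup S'$, the first three components now generate the base change of $\langle\bD(S),\bD(S',\beta')\rangle$. Its left orthogonal is $\cA_{S'}$. Therefore $\cA_{S'}$ consists of the last two components, which are the mutations of the component of $\cR$ and of $\bD(\Gamma')$.
\end{proof}

\end{document}
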